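# Which automorphism groups of free algebras interpret set theory?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah asked for which varieties the first-order theory of the automorphism group of a free algebra of large rank $\kappa$ interprets the full second-order theory of $\kappa$. We answer this for all varieties. It does so exactly when some automorphism of a free algebra fixes one generator without preserving the subalgebra generated by the others. One translation of sentences serves all such varieties. For every nontrivial variety of groups or rings it works in every uncountable rank. We also prove that the automorphism group of any free algebra of uncountable rank has the Bergman property, which completes the answer to Bergman's question about free groups.

## 1. Introduction

Let $\mathbf V$ be a variety of algebras in a finitary language $L$, and let $F_\kappa$ be its free algebra of infinite rank $\kappa$. Write $|L|$ for the number of operation symbols plus $\aleph_0$, and put $\mu=|L|^{\aleph_0}$.

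Shelah [10] proved that the first-order theory of $\operatorname{End}F_\kappa$ interprets the second-order theory of the set $\kappa$ whenever $\kappa>|L|$, and asked what happens for $\operatorname{Aut}F_\kappa$. The question reappears as Problem 3.14 of [11]. In the formulation of [14, 15], it is to classify the varieties for which $\operatorname{Th}(\operatorname{Aut}F_\kappa)$ interprets the second-order theory of $\kappa$ for all, or all sufficiently large, $\kappa$.

**Previous results.** The answer is negative for sets, and hence for semigroups, by Shelah's work on symmetric groups [9]. Tolstykh proved that it is positive for groups [12], vector spaces [13], nilpotent groups of a given class [14] and abelian groups [15]. Bunina and Mikhalev [3] treated modules over certain rings containing $1/2$. These proofs use the particular structure of the variety, typically its involutions. I know of no previous result covering arbitrary varieties of groups.

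**The dividing line.** A *shear* is an automorphism $t$ of a free algebra on $\{z\}\sqcup Y$ that fixes $z$. A *shear term* is a term $w(z,\bar y)$ representing $t(y)$ for some shear $t$ and some $y\in Y$. One may always take $Y$ countable.

* $\mathbf V$ is **flexible** if some shear term depends on $z$. Equivalently, some shear does not preserve the subalgebra generated by $Y$.
* $\mathbf V$ is **strongly flexible** if it is nontrivial and, whenever $a\ne b$ in a free algebra, $w(a,\bar y)\ne w(b,\bar y)$ for some shear term $w$ and new generators $\bar y$.

A nontrivial variety with a group structure given by terms is strongly flexible, because $y\mapsto yz$ is a shear. Sets, semigroups and lattices are not flexible.

**Theorem A.**

1. *There is a computable map $\chi\mapsto\chi^*$, independent of $\mathbf V$, from second-order sentences of the empty language to first-order sentences of group theory, such that*
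$$\kappa\models\chi\iff \operatorname{Aut}F_\kappa\models\chi^*$$
*in each of the following cases:*
   * *(a) $\mathbf V$ is flexible and $\kappa>\mu$;*
   * *(b) $\mathbf V$ is strongly flexible, $\kappa$ is uncountable and $\kappa\ge|L|$.*
2. *If $\mathbf V$ is not flexible, there are arbitrarily large cardinals $\kappa<\lambda$ which are not second-order equivalent but satisfy $\operatorname{Aut}F_\kappa\equiv\operatorname{Aut}F_\lambda$.*

*Thus $\operatorname{Th}(\operatorname{Aut}F_\kappa)$ interprets the second-order theory of $\kappa$, uniformly for all sufficiently large $\kappa$, if and only if $\mathbf V$ is flexible.*

Case (b) includes free solvable and Burnside groups, polynomial rings, free associative, Lie and Boolean algebras, and free modules over arbitrary nonzero rings.

Call a group *strongly bounded* if it is not the union of an increasing sequence of proper subsets $W_n=W_n^{-1}$ with $W_nW_n\subseteq W_{n+1}$. Such a group has the *Bergman property*: it has finite diameter with respect to every generating set. Bergman [2] asked whether automorphism groups of free groups of infinite rank have this property. Tolstykh [16] proved it in countable rank and left uncountable rank open; see also [8].

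**Theorem B.** *For every variety and every uncountable $\kappa$, the group $\operatorname{Aut}F_\kappa$ is strongly bounded, and each of its elements is a product of two commutators.*

Theorem A settles the "sufficiently large" form of Shelah's problem. It makes no claim about rank $\aleph_0$. Shelah's abstract of [10] (arXiv:2209.01617, item B61) suggests an answer in terms of a condition on a free algebra with generators $x_i$, $i<\omega+\omega$. I have not been able to compare its exact wording with flexibility, and I claim no priority for the formulation of the criterion.

**Plan.** Section 2 reconstructs the action of the group on the orbit of a generator. Section 3 uses shears to encode non-injective maps. Sections 4–6 use these maps to define a basis modulo suitable congruences, and obtain second-order logic with parameters. Section 7 removes the parameters. Section 8 proves the negative half.

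### Quoted results

* A permutation of an infinite set $X$ that moves $|X|$ points normally generates $\operatorname{Sym}X$ (Baer [1]). Every element of $\operatorname{Sym}X$ is a commutator (Ore [7]). The group $\operatorname{Sym}X$ is strongly bounded (Bergman [2]).
* For regular uncountable $\lambda$, the ordinals of cofinality $\omega$ below $\lambda$ can be partitioned into $\lambda$ stationary sets (see [5, Chapter 8]).
* If $|X|>\aleph_1$ and each $x\in X$ is assigned a countable set $c(x)\subseteq X$, then some subset of $X$ of size $|X|$ satisfies $x\notin c(y)$ for all distinct $x,y$ in it (Hajnal [4]).

### Conventions

Until Section 8, $\mathbf V$ is nontrivial, $X$ has uncountable size $\kappa$, $F=F(X)$ and $G=\operatorname{Aut}F$. Maps between sets of generators are identified with the homomorphisms they induce. In particular, $\operatorname{Sym}X\le G$.

A *moiety* is a set $A\subseteq X$ with $|A|=|X\setminus A|=\kappa$. Let $G_A$ be the group of automorphisms that preserve $F(A)$ and fix $X\setminus A$ pointwise. Fix $x_0\in X$ and put $P=Gx_0$, so $X\subseteq P$.

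The *support* of $a\in F$ is the finite set of generators on which $a$ depends. Endomorphisms that agree on $\operatorname{supp}a$ agree on $a$. For nonempty $A$, we have $a\in F(A)$ exactly when $\operatorname{supp}a\subseteq A$. For $f:X\to X$,
$$\operatorname{supp}(fa)\subseteq f[\operatorname{supp}a],\quad\text{with equality if $f$ is injective on }\operatorname{supp}a.\tag{1}$$
Hence a permutation with nonempty fixed set $A$, whose other orbits are infinite, has fixed subalgebra $F(A)$.

A set $C\subseteq X$ is *closed* for a family of automorphisms if it contains $\operatorname{supp}(g^{\pm1}x)$ for all $x\in C$ and all $g$ in the family. Unions and intersections of closed sets are closed. For a countable family, the closure $\operatorname{cl}(x)$ of a point is countable. If $C$ is closed for $g$, let $g^C\in G_C$ agree with $g$ on $C$, with $g^\varnothing=1$. Then
$$g(g^C)^{-1}\text{ fixes $C$ pointwise and agrees with $g$ on }X\setminus C.\tag{2}$$
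If the sets $B_i$ are disjoint, automorphisms of the algebras $F(A\sqcup B_i)$ fixing $A$ pointwise *amalgamate* to an automorphism of $F(A\sqcup\bigsqcup_i B_i)$.

**Definable** always means first-order definable in the group $G$ with parameters, by a formula that depends only on the assertion being made and on any finite arity mentioned in it. The formula does not depend on $\mathbf V$, on $\kappa$, or on any choices.

## 2. Reconstructing the action on $P$

This section applies to every nontrivial variety. The first lemma is a definable form of the Eilenberg swindle; compare [16].

**Lemma 2.1.** *$G_A$ is definable for every moiety $A$.*

*Proof.* Write $X=A\times M$, where $M=M_1\sqcup M_2$ and both parts are countably infinite. Choose $m_i\in M_i$, and arrange that the given moiety is $A\times\{m_2\}$. Let $u\in\operatorname{Sym}M$ have orbits $M_1,M_2$. Let $v_i$ have orbits $\{m_i\}$, $M_i\setminus\{m_i\}$ and $M_{3-i}$. These act on $X$ through the second coordinate.

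An automorphism commuting with $v_i$ preserves $F(A\times\{m_i\})$. So the centralizer of $u,v_1,v_2$ consists exactly of the automorphisms $d$ that act as some $g_1\in\operatorname{Aut}F(A)$ on all copies of $A$ indexed by $M_1$, and as some $g_2$ on all those indexed by $M_2$.

Choose $r\in\operatorname{Sym}M$ with $rM_1=M_1\cup\{m_2\}$. Then $d^{-1}rdr^{-1}$ acts as $g_2^{-1}g_1$ on $A\times\{m_2\}$ and trivially elsewhere. These elements form $G_A$. ∎

**Lemma 2.2.** *Partition a set $Z$ into four sets $Z_i$ of size $\kappa$. Every permutation of $Z$ is a product of three elements of $U=\bigcup_i\operatorname{Sym}(Z\setminus Z_i)$.*

*Proof.* Given $\pi$, choose $i$ such that $C=Z_1\cap\pi^{-1}Z_i$ has size $\kappa$. Some $u\in U$ maps $Z_1$ onto $C$. Some $u'\in U$ agrees with $(\pi u)^{-1}$ on $\pi C$. Then $u'\pi u$ fixes $Z_1$ pointwise, so lies in $U$. ∎

**Lemma 2.3.** *Every $g\in G$ is a product $g_1g_2$ in which each factor fixes $\kappa$ generators and $g_2x_0=x_0$.*

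*Proof.* Put $\nu=\omega_1$ if $\operatorname{cf}\kappa=\omega$, and $\nu=\omega$ otherwise. Partition $X$ into moieties $C_\xi$, $\xi<\nu$, and put $B_\xi=\bigcup_{\eta\le\xi}C_\eta$. The sets
$$A_\xi=\{x\in B_\xi:gx\in F(B_\xi)\}$$
increase and cover $X$. By the choice of $\nu$, some $A_\xi$ has size $\kappa$ and contains $x_0$.

Choose a bijection $j:X\to B_{\xi+1}$ fixing $B_\xi$ pointwise. Let $g_1\in G_{B_{\xi+1}}$ act as $jgj^{-1}$. It agrees with $g$ on $A_\xi$, so we may take $g_2=g_1^{-1}g$. ∎

Let $\Gamma$ be the free group on $s_1,s_2,\dots$. Fix an action of $\Gamma$ on $X$ that fixes $x_0$ and is free on $X\setminus\{x_0\}$.

**Lemma 2.4.** *Suppose $k_1,k_2,\dots\in G$ all fix pointwise a set $A\subseteq X$ of size $\kappa$ containing $x_0$. There are $\pi\in\operatorname{Sym}(X\setminus\{x_0\})$ and $h\in G$ such that*
$$\pi k_n\pi^{-1}=hs_nh^{-1}s_n^{-1}\quad\text{for all }n.$$

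*Proof.* Any two free actions of $\Gamma$ on $X\setminus\{x_0\}$ are conjugate. So we may choose the action and take $\pi=1$.

Build a continuous increasing chain of sets $X_\alpha$, $\alpha<\kappa$, closed for all the $k_n$, with $X_0=\{x_0\}$ and $|X_\alpha|\le|\alpha|+\aleph_0$. At stage $\alpha$, choose a countably infinite set $C_{\alpha,1}$ outside $X_\alpha$ such that $X_\alpha\cup C_{\alpha,1}$ is closed and contains the $\alpha$-th element of $X$. For $1\ne\gamma\in\Gamma$, choose disjoint countably infinite sets $C_{\alpha,\gamma}$ of unused elements of $A$. Put
$$X_{\alpha+1}=X_\alpha\cup\bigcup_{\gamma\in\Gamma}C_{\alpha,\gamma}.$$
Each $X_\alpha\cup C_{\alpha,\gamma}$ is closed. Let $\Gamma$ act so that $\gamma C_{\alpha,\delta}=C_{\alpha,\gamma\delta}$.

Define a homomorphism $\rho:\Gamma\to G$ by $\rho(s_n)=k_ns_n$. Then $\rho(\gamma)$ preserves $F(X_\alpha)$ and maps $F(X_\alpha\cup C_{\alpha,\delta})$ onto $F(X_\alpha\cup C_{\alpha,\gamma\delta})$. Define an endomorphism $h$ by
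$$hx_0=x_0,\qquad h(\gamma c)=\rho(\gamma)c\quad(c\in C_{\alpha,1}).$$
It satisfies $h\gamma=\rho(\gamma)h$. It remains to show by induction that $h$ restricts to an automorphism of each $F(X_\alpha)$. Limit stages are immediate.

The automorphism $\rho(\gamma)\gamma^{-1}$ preserves both $F(X_\alpha)$ and $F(X_\alpha\cup C_{\alpha,\gamma})$, and agrees with $h$ on $C_{\alpha,\gamma}$. By (2), the endomorphism of the second algebra that fixes $X_\alpha$ and agrees with $h$ on $C_{\alpha,\gamma}$ is invertible. Amalgamate these over $\gamma$ to get an automorphism $e$ of $F(X_{\alpha+1})$. On this algebra $h=eh'$, where $h'$ agrees with $h$ on $X_\alpha$ and fixes the new generators. Both factors are invertible. ∎

**Proof of Theorem B.** The trivial variety needs no argument. By Lemmas 2.3 and 2.4, each element of $G$ is a product of two commutators.

Suppose $G=\bigcup W_n$ as in the definition of strong boundedness, and choose $g_n\notin W_n$. Factor each $g_n$ by Lemma 2.3. Conjugate the factors by permutations so that they all fix one moiety containing $x_0$. Lemma 2.4 gives a single $h$ such that every $g_n$ is a product of ten elements of $\operatorname{Sym}X\cup\{h^{\pm1}\}$. By Bergman's theorem, this set lies in some $W_m$. Hence all the $g_n$ lie in $W_{m+4}$, a contradiction. ∎

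**Proposition 2.5.** *The stabilizer of $x_0$ is definable. Thus the action of $G$ on $P$ is interpretable.*

*Proof.* Lemmas 2.1 and 2.2 give a definable set $U$ of automorphisms fixing $x_0$ that contains $\operatorname{Sym}(X\setminus\{x_0\})$. Put
$$Q=\{hs_1h^{-1}s_1^{-1}:h\in C_G(s_2)\}.$$
Each $h\in C_G(s_2)$ preserves $F(\{x_0\})$, on which $s_1$ is trivial. So $Q$ fixes $x_0$.

Conversely, suppose $gx_0=x_0$. Both factors in Lemma 2.3 then fix $x_0$. Apply Lemma 2.4 to each factor, taking it as $k_1$ and putting $k_2=k_3=\dots=1$. This places the factor in $UQU$. The stabilizer is therefore $(UQU)^2$. ∎

**Lemma 2.6.** *No proper normal subgroup of $G$ contains a permutation moving $\kappa$ generators. Every set on which $G$ acts nontrivially has size at least $\kappa$.*

*Proof.* By Lemmas 2.3 and 2.4, $G$ is generated by conjugates of permutations. Baer's theorem gives the first assertion.

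For the second we use a counting argument in the style of McKenzie [6]. Take $\kappa$ disjoint moieties. On the $\xi$-th choose permutations $a_\xi,b_\xi$ whose commutator moves $\kappa$ points. If $G$ acts nontrivially on $D$, the first assertion gives $d_\xi\in D$ with $a_\xi b_\xi d_\xi\ne b_\xi a_\xi d_\xi$. The tuples
$$(d_\xi,\ a_\xi d_\xi,\ b_\xi d_\xi,\ b_\xi a_\xi d_\xi)$$
are distinct. Indeed, equality for $\xi\ne\zeta$, with first entry $d$, would give
$$a_\xi b_\xi d=a_\xi b_\zeta d=b_\zeta a_\xi d=b_\zeta a_\zeta d=b_\xi a_\xi d.$$
So $|D|^4\ge\kappa$. ∎

## 3. Encoding maps by shears

In Sections 3–7, **$\mathbf V$ is flexible and $\kappa\ge|L|$**. Thus $|P|=\kappa$.

We may also assume:
$$\text{every basic operation, applied to distinct generators, gives an element of }P.\tag{3}$$
To see this, take as new basic operations all terms of positive arity with this property, and let $F'\subseteq F$ be the algebra they generate from $X$. It is free on $X$ in the variety it generates. Every element of $G$ preserves $F'$. Every automorphism of $F'$ extends to one of $F$, by extending it and its inverse from their values on $X$. So $\operatorname{Aut}F'=G$. The shear terms are unchanged and $|L|$ does not increase, so our hypotheses, including (a) or (b), are preserved.

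Suppose $k\in G$ fixes $X\setminus B$ pointwise, and $\alpha$ is an endomorphism of $F(X\setminus B)$, extended by the identity on $B$. Let $k[\alpha]$ fix $X\setminus B$ and send $y\in B$ to $\alpha(ky)$. Then $k[\alpha]\alpha=\alpha k$. It follows that $k\mapsto k[\alpha]$ is a homomorphism into $G$, and that
$$k[\alpha][\beta]=k[\beta\alpha],\qquad k[\alpha]=k\ \text{ if }k\in G_B,\qquad k[\alpha]=\alpha k\alpha^{-1}\ \text{ if }\alpha\in G.\tag{4}$$

For $a,b\in F$, write $a\sim b$ if $w(a,\bar y)=w(b,\bar y)$ for every shear term $w$ and all $\bar y$ in $F$. It suffices to test distinct generators outside the supports of $a$ and $b$. Hence $\sim$ is invariant under endomorphisms.

It is also a congruence. Indeed, if $f$ is a basic operation, the substitution $z\mapsto f(\dots,z,\dots)$, with new generators in the other places, turns a shear term into a shear term, by the construction $k[\alpha]$. Flexibility says that this congruence is proper.

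So $F/{\sim}$ is free on $X$ in a nontrivial variety. Let $N$ be the kernel of the action of $G$ on it. If $\mathbf V$ is strongly flexible, then $N=1$.

**Lemma 3.1.** *Every $\alpha\in G_A\cap N$ commutes with every $k\in G$ that fixes $A$ pointwise.*

*Proof.* For $y\in X\setminus A$, the term $ky$ is a shear term in each variable $z\in A$. Since $\alpha z\sim z$, replacing these variables one at a time by their $\alpha$-images does not change its value. Thus $k[\alpha]=k$, and (4) applies. ∎

**Lemma 3.2.** *Let $A,A'$ be moieties and let $f:A\to A'$ be any map. There is a definable relation $\mathcal R_f\subseteq G_A\times G_{A'}$ such that:*

1. *if $(\alpha,\beta)\in\mathcal R_f$, then $f\alpha(a)\sim\beta f(a)$ for all $a\in A$;*
2. *$\mathcal R_f$ contains every $(\alpha,\beta)\in\operatorname{Sym}A\times\operatorname{Sym}A'$ with $f\alpha=\beta f$.*

*Proof.* After moving $A'$ by a permutation, we may assume $A'=A$. There are at most $\kappa$ shear terms. By amalgamation, all of them occur in a single shear $t$ of $F(\{z\}\sqcup Y)$ with $|Y|=\kappa$.

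Identify $X\setminus A$ with $Y\times A$. Let $T$ fix $A$ and act on each $F(\{a\}\cup(Y\times\{a\}))$ as a copy of $t$. For endomorphisms $u,v$ of $F(A)$, the equality $T[u]=T[v]$ implies $ua\sim va$ for all $a\in A$.

Declare $(\alpha,\beta)\in\mathcal R_f$ if some $h\in G_{X\setminus A}$ satisfies
$$hTh^{-1}=\alpha T\alpha^{-1},\qquad hT[f]h^{-1}=\beta T[f]\beta^{-1}.$$
This is definable, with $T$ and $T[f]$ among the parameters. Applying $[f]$ to the first equation gives $hT[f]h^{-1}=T[f\alpha]$, by (4). The second equation now says $T[f\alpha]=T[\beta f]$. This proves assertion 1. For assertion 2, take $h(y,a)=(y,\alpha^{-1}a)$. ∎

## 4. A rigid system of maps

Let $\sigma$ assign a finite subset of a set $I$ to each element of $I$. Call $\sigma$ *compatible* with $f:I\to I$ if, for every $i$,
$$\sigma(fi)\subseteq f[\sigma(i)],\quad\text{with equality if $f$ is injective on }\sigma(i).$$
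This abstracts (1). The use of stationary sets and cofinal sequences to force rigidity goes back to Shelah; compare [10].

**Lemma 4.1.** *There are sets $J\subseteq I$ with $|J|=|I\setminus J|=\kappa$, and two maps $I\to I$, such that every $\sigma$ compatible with both satisfies $\sigma(j)\subseteq\{j\}$ for all $j\in J$.*

*Proof.* It suffices to find countably many maps $f_0=\mathrm{id},f_1,\dots$ with this property. Given these, use the two maps
$$(i,n)\mapsto(i,n+1),\qquad(i,n)\mapsto(f_ni,0)$$
on $I\times\omega$. Compatibility with them forces $\sigma(i,n)=\sigma_0(i)\times\{n\}$, where $\sigma_0$ is compatible with every $f_n$.

Call $S\subseteq I$ *invariant* if $\sigma(i)\subseteq S$ for all $i\in S$. Intersections of invariant sets are invariant, as are their images under our maps. We can make any nonempty set invariant by including a map with that range. Partial maps will be extended by the identity.

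Start with a set $J$ of size $\kappa$, and make it invariant.

*A refinement step.* Suppose $J$ is partitioned into invariant classes. Suppose each class has an associated regular uncountable cardinal $\lambda\le\kappa$ and a colouring $c$ with values in $\lambda$. We add at most $\kappa$ points and countably many maps, so that the set of points of any one colour in any one class becomes invariant.

Write $\lambda_j$ for the cardinal associated with the class of $j$. For each such $\lambda$, choose disjoint stationary sets $S^\lambda_\xi\subseteq\lambda$, $\xi<\lambda$, consisting of ordinals of cofinality $\omega$. For each of these ordinals $\delta$, choose an increasing cofinal sequence $\eta_\delta(n)$. Add the set
$$\mathcal T=\{(j,\gamma_0,\dots,\gamma_m):j\in J,\ m\ge0,\ \lambda_j>\gamma_0>\dots>\gamma_m\}.$$
Let $U\subseteq\mathcal T$ consist of the pairs, and put
$$Q=\{(j,\delta):\delta\in S^{\lambda_j}_{c(j)}\}.$$
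Make $\mathcal T$, $\mathcal T\setminus U$ and $Q$ invariant. Include the map $d:\mathcal T\to\mathcal T\cup J$ that deletes the last entry, and the maps $e_n(j,\delta)=(j,\eta_\delta(n))$ on $Q$.

Let $\mathcal T_\gamma$ consist of the sequences with last entry at least $\gamma$. Then $\mathcal T_{\gamma+1}=d[\mathcal T_\gamma\setminus U]$, and at limits we take intersections. So every $\mathcal T_\gamma$ is invariant.

Let $j'\in\sigma(j)$. The two points lie in the same class, with cardinal $\lambda$, say. By stationarity there is $\delta\in S^\lambda_{c(j)}$ such that
$$\gamma<\delta\ \text{ and }\ (j',\gamma')\in\sigma(j,\gamma)\quad\Longrightarrow\quad\gamma'<\delta.$$
Since $d(j,\delta)=j$ and $Q$ is invariant, some $(j',\delta')\in Q$ lies in $\sigma(j,\delta)$. Invariance of $\mathcal T_\delta$ gives $\delta'\ge\delta$.

For all large $n$, the map $e_n$ is injective on the finite set $\sigma(j,\delta)$. Therefore $(j',\eta_{\delta'}(n))\in\sigma(j,\eta_\delta(n))$, and so $\eta_{\delta'}(n)<\delta$. Hence $\delta'=\delta$. The stationary sets are disjoint, so $c(j')=c(j)$. This completes the step.

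*Two applications of the step suffice.* Choose a regular uncountable $\nu\le\kappa$ and a partition of $J$ into at most $\nu$ sets, each of size less than $\kappa$. For regular $\kappa$, use $\nu=\kappa$ and singletons. Otherwise use $\nu=(\operatorname{cf}\kappa)^+$. The first application makes these sets invariant. In the second, colour each set $C$ injectively by elements of $(|C|+\aleph_0)^+$. All singletons in $J$ are now invariant. ∎

Suppose that $B$ and $\widehat B$ are moieties and that $\widehat B$ is identified with $B\times J$, where $|J|=\kappa$. For $\phi\in G_B$, let $\Delta\phi\in G_{\widehat B}$ act as $\phi$ on every $B\times\{j\}$.

**Lemma 4.2.** *There is a definable relation $\mathcal D\subseteq G_B\times G_{\widehat B}$ that contains $(\pi,\Delta\pi)$ for all $\pi\in\operatorname{Sym}B$, and such that $(\phi,\psi)\in\mathcal D$ implies $\psi\equiv\Delta\phi\pmod N$.*

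*Proof.* Take $I\supseteq J$ and $f_1,f_2$ from Lemma 4.1. Enlarge $\widehat B$ to a moiety $B\times I$. Let $p:B\times J\to B$ be the projection. Declare $(\phi,\psi)\in\mathcal D$ if $(\psi,\phi)\in\mathcal R_p$ and some $\psi'\in\psi\,G_{B\times(I\setminus J)}$ satisfies
$$(\psi',\psi')\in\mathcal R_{1\times f_1}\cap\mathcal R_{1\times f_2}.$$
The pairs $(\pi,\Delta\pi)$ qualify, with $\psi'=\pi\times1$.

Conversely, suppose these conditions hold, and fix $b\in B$. Let $\sigma(i)$ be the projection to $I$ of the support of $\psi'(b,i)$, computed in $F/{\sim}$. By (1) and Lemma 3.2, $\sigma$ is compatible with $f_1$ and $f_2$. So for $j\in J$, the class of $\psi(b,j)$ has support in $B\times\{j\}$. Its image under $p$ is the class of $\phi b$. Hence $\psi(b,j)\sim(\Delta\phi)(b,j)$. ∎

## 5. A definable approximation to the symmetric group

We cannot expect to define $\operatorname{Sym}X$ itself. For modules over a product of two rings, for example, $G$ is a direct product, and the basis can be permuted independently in the two factors. We therefore work modulo congruences. The decomposition operations below are analogous to the "beautiful terms" of [10].

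For a proper fully invariant congruence $\theta$ on $F$, the quotient $F/\theta$ is free on $X$. Let $N_\theta$ be the kernel of the action of $G$ on it.

**Proposition 5.1.** *There are a definable set $\Sigma$ with $\operatorname{Sym}X\subseteq\Sigma\subseteq G$, and a nonempty set $\Omega$ of proper fully invariant congruences, such that:*

1. *for $\theta\in\Omega$, every element of $\Sigma$ acts on $F/\theta$ as a permutation of $X$;*
2. *$\bigcap\Omega={\sim}$, and hence $\bigcap_{\theta\in\Omega}N_\theta=N$;*
3. *$\Omega$ is compact in the product topology of $2^{F\times F}$.*

*Proof.* Fix a moiety $B$ and identify its complement with $B\times B$. Let $\delta(b)=(b,b)$, and let $c$ interchange the coordinates.

By (3), there is $u\in\operatorname{Aut}F(B)$ in which every basic operation $f$ occurs, meaning that $u(i)=f(i_1,\dots,i_m)$ for some $i\in B$ and distinct $i_1,\dots,i_m\in B$. To construct it, put a suitable automorphism on each of $\kappa$ disjoint subsets of $B$ of size $\kappa$. Let $\widehat u\in G_{B\times B}$ act as $u$ on each $\{b\}\times B$.

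Let $\Sigma_B$ consist of those $\phi\in G_B$ for which there is $\psi$ with
$$(\phi,\psi)\in\mathcal D,\qquad\psi\widehat u=\widehat u\psi,\qquad(\phi,\psi c\psi c)\in\mathcal R_\delta.\tag{5}$$
This set is definable. It contains each $\pi\in\operatorname{Sym}B$, with $\psi=\pi\times1$.

Take $\phi\in\Sigma_B$ and $b\in B$. Write $\phi b=w(b_1,\dots,b_n)$ with $n\ge1$ and distinct $b_l\in B$. The first condition in (5) gives
$$\psi(b,i)\sim w((b_1,i),\dots,(b_n,i)).$$
Evaluate the second condition at $(b,i)$, where $u(i)=f(i_1,\dots,i_m)$. It says that the operations $w$ and $f$ commute in $F/{\sim}$. Thus $w$ is a homomorphism $(F/{\sim})^n\to F/{\sim}$.

The third condition, evaluated at $b$ with $x_{lm}=(b_l,b_m)$, gives
$$w\big(w(x_{11},\dots,x_{n1}),\dots,w(x_{1n},\dots,x_{nn})\big)\sim w(x_{11},\dots,x_{nn}).$$
Substituting $b_l$ for $x_{lm}$ and applying $\phi^{-1}$ gives $w(b,\dots,b)\sim b$. Write $w_l(a;\bar y)$ for $w(\bar y)$ with its $l$-th argument replaced by $a$. The last two identities imply
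$$w_l(w(\bar z);\bar y)\sim w_l(z_l;\bar y).\tag{6}$$

Call $\theta$ *irreducible* if it is maximal among the fully invariant congruences that contain $\sim$ and omit some given pair. By Zorn's lemma, the irreducible congruences intersect in $\sim$. Fix one, and define
$$a\mathrel{\theta_l}a'\iff w_l(a;\bar y)\mathrel\theta w_l(a';\bar y)\ \text{ for some }\bar y.$$
By (6), "some" is equivalent to "all". So $\theta_l$ is an equivalence relation containing $\theta$. It is invariant under endomorphisms, and it is a congruence because $w$ is a homomorphism modulo $\sim$.

If $a\mathrel{\theta_l}a'$ for all $l$, then changing one argument at a time gives
$$a\mathrel\theta w(a,\dots,a)\mathrel\theta w(a',\dots,a')\mathrel\theta a'.$$
Thus $\bigcap_l\theta_l=\theta$, and irreducibility gives $\theta_l=\theta$ for some $l$. By (6), $\phi b\mathrel\theta b_l$.

So, modulo $\theta$, the automorphism $\phi$ maps $X$ into $X$. It permutes $X$, because a proper subset of a basis cannot generate a nontrivial free algebra of infinite rank.

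Partition $X$ into four moieties $Z_i$. Let $\Sigma$ be the set of products of three elements of $\bigcup_i\Sigma_{X\setminus Z_i}$. It contains $\operatorname{Sym}X$ by Lemma 2.2. Let $\Omega$ consist of all proper fully invariant congruences that contain $\sim$ and satisfy assertion 1. It includes the irreducible congruences, which proves assertion 2.

Finally, being a fully invariant congruence containing $\sim$ is a closed condition. Properness means omitting one fixed pair of distinct generators. If $\theta$ is proper and $a\mathrel\theta x$ with $x\in X$, then $x\in\operatorname{supp}a$. So assertion 1 says that each $\phi x$, for $\phi\in\Sigma$ and $x\in X$, is congruent to a member of its finite support. These conditions are closed too. ∎

## 6. Second-order logic with parameters

For $\theta\in\Omega$, put $D_\theta=P/\theta$. This is a transitive $G$-set of size $\kappa$ containing $X$.

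**Proposition 6.1.** *The restriction of $\theta$ to $P$ is definable. For each $m$, every $m$-ary relation on $D_\theta$ is definable.*

Recall that the formulas are independent of $\theta$ and of the relation.

*Proof.* Partition $X$ into $\kappa$ moieties. Choose one point in each, and let $A$ be the set of chosen points. For $i\in A$, fix a bijection $j_i$ from $X$ onto the moiety containing $i$, with $j_ix_0=i$. For every family $(a_i)_{i\in A}$ in $P$, there is $g\in G$ such that
$$gi=j_i(a_i)\quad(i\in A).\tag{7}$$
Indeed, on the $i$-th moiety use a copy of an automorphism sending $x_0$ to $a_i$.

*The congruence.* List the pairs in $\theta\cap P^2$ as $(a_i,a_i')$, $i\in A$, and choose $g,g'$ as in (7). The set $A^*=\Sigma x_0\cap F(A)$ is definable, since $F(A)$ is the fixed subalgebra of a permutation. It contains $A$, and each of its elements is $\theta$-equivalent to an element of $A$. On a finite set, $j_i$ agrees with a permutation. It follows that
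$$\theta\cap P^2=\{(hgy,hg'y):h\in G,\ y\in A^*\}.$$

We may now work in $D_\theta$. Its subset $X$ is definable as the image of $\Sigma x_0$. Every subset of $X$ is a union of two fixed sets of permutations, so is definable.

*Relations on $X$.* Choose a moiety $B$, a point $b_0\in B$, and a bijection $(f_1,f_2):B\to B\times B$. The graph of $f_l$ is the image in $D_\theta^2$ of
$$\{(\alpha b_0,\ \beta f_l(b_0)):(\alpha,\beta)\in\mathcal R_{f_l},\ \alpha\in\Sigma\}.$$
Indeed, if $\alpha b_0\mathrel\theta b\in B$, then $\beta f_lb_0\sim f_l\alpha b_0\mathrel\theta f_lb$. Every $b$ occurs, by taking $\alpha=\pi_1\times\pi_2$ and $\beta=\pi_l$ for suitable permutations.

So $B$ has a definable pairing function, and all its subsets are definable. Hence all $m$-ary relations on $B$ are definable. The same holds for $X$, since $X=B\cup\tau B$ for a permutation $\tau$.

*Relations on $D_\theta$.* List $P$ as $(a_i)_{i\in A}$ and choose $g$ as in (7). The relation
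$$R=\{(i,j_ix,x):i\in A,\ x\in\operatorname{supp}a_i\}$$
on $X$ is definable. In $D_\theta$ we have $a_i=\phi gi$ for every $\phi\in\Sigma$ that sends $u$ to $v$ whenever $(i,u,v)\in R$, and such $\phi$ exist. Thus $i\mapsto a_i/\theta$ is a definable surjection $A\to D_\theta$. Every relation on $D_\theta$ is the image of a relation on $A$. ∎

## 7. Removing the parameters

Assume now that (a) or (b) of Theorem A holds. Other parameters in the preceding formulas may define sets of the wrong size, or sets with too few definable relations. We need a first-order test that rejects them.

The main step shows that any nontrivial quotient of $G$ that kills the centralizer of a finite tuple still has access to some $D_\theta$.

**Proposition 7.1.** *Fix $n$. Let $K$ be a proper normal subgroup of $G$ containing $C_G(p_1,\dots,p_n)$ for some $p_1,\dots,p_n\in G$. There are $\theta\in\Omega$ and a definable relation $\Lambda\subseteq G\times D_\theta$ that induces a surjection from a subset of $G/K$ onto $D_\theta$.*

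*Proof.* **Step 1: a definable subgroup.** We first construct disjoint moieties $Y,Z$, whose union is a moiety, and automorphisms $\widetilde p_1,\dots,\widetilde p_n$. We then put
$$S=\{\phi\psi:\phi\in G_Y,\ \psi\in G_Z,\ \phi\psi\text{ commutes with every }\widetilde p_l\}$$
and define a homomorphism $\varepsilon:S\to G/K$ by $\varepsilon(\phi\psi)=\phi K$. The construction will ensure that
$$\varepsilon(S\cap N)=1.\tag{8}$$

In case (b), $N=1$, so (8) is automatic. Choose any such $Y,Z$ and put $\widetilde p_l=1$. For use in Step 2, put $I=Y$, $Y_i=\{i\}$ and $Z_i=\varnothing$.

In case (a), take closures with respect to $p_1,\dots,p_n$. Hajnal's theorem gives $I'\subseteq X$ of size $\kappa$ with $i\notin\operatorname{cl}(i')$ for distinct $i,i'\in I'$. Let $R$ be the set of points lying in at least two of these closures. It is closed and disjoint from $I'$.

Split $I'$ into three sets of size $\kappa$, and call two of them $I$ and $Z$. For $i\in I$, put
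$$Y_i=\operatorname{cl}(i)\setminus R,\qquad R_i=\operatorname{cl}(i)\cap R.$$
The $Y_i$ are disjoint, countable and nonempty. Put $Y=\bigcup_{i\in I}Y_i$ and $A=R\cup Y$. The set $A$ is closed. For each $p=p_l$, write
$$p=p'p''p^R,\qquad p'=p(p^A)^{-1},\quad p''=p^A(p^R)^{-1}.$$
Here $p'$ fixes $A$ pointwise. The automorphism $p''$ fixes $X\setminus Y$ pointwise and preserves each $F(Y_i\cup R_i)$.

Choose disjoint copies $Z_i\subseteq Z$ of the sets $R_i$. Let $\widetilde p$ fix $X\setminus Y$ and act on each $F(Y_i\cup Z_i)$ as $p''$ acts on $F(Y_i\cup R_i)$. Then $p''=\widetilde p[r]$, where $r$ maps each $Z_i$ back to $R_i$ and fixes the other generators.

Suppose $\phi\psi\in S\cap N$. Both factors lie in $N$. By Lemma 3.1, $\psi$ commutes with $\widetilde p$, so $\phi$ does too. Applying $[r]$ shows that $\phi$ commutes with $p''$. It commutes with $p'$ by Lemma 3.1, and with $p^R$ because $Y\cap R=\varnothing$. Hence $\phi\in C_G(p_1,\dots,p_n)\subseteq K$. This proves (8).

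**Step 2: permutations in $S$.** Partition $I$ into classes $I_\xi$ according to the isomorphism type of $Y_i,Z_i$ together with the restrictions of the $\widetilde p_l$. Isomorphisms here are given by bijections of the two sets of generators. There are at most $\mu$ classes in case (a), and one in case (b). In either case there are fewer than $\kappa$.

After choosing isomorphisms with one representative of each class, the group $\Pi=\prod_\xi\operatorname{Sym}I_\xi$ acts by permuting the blocks $Y_i\cup Z_i$. This embeds $\Pi$ in $S\cap\operatorname{Sym}X$.

For infinite $\lambda<\kappa$, put
$$\Pi_\lambda=\prod_{|I_\xi|>\lambda}\operatorname{Sym}I_\xi.$$
This group is perfect by Ore's theorem. The omitted classes have total size less than $\kappa$, so $\Pi_\lambda$ contains a permutation moving $\kappa$ points of $Y$. By Lemma 2.6,
$$\varepsilon(\Pi_\lambda)\ne1.\tag{9}$$

Partition each infinite class $I_\xi$ into pieces of size $|I_\xi|$, indexed by the ordinals $j<|I_\xi|$. For $j<\kappa$, let $a_j\in\Pi$ be an involution whose moved set in $I$ is the union of all the $j$-th pieces. As permutations of $X$, the $a_j$ have pairwise disjoint moved sets of size $\kappa$. We claim that
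$$\text{if }j\ne j',\text{ the normal closure of }a_ja_{j'}\text{ in }\Pi\text{ contains some }\Pi_\lambda.\tag{10}$$

Call an involution of an infinite set $M$ *balanced* if it moves $|M|$ points and fixes $|M|$ points. Balanced involutions are conjugate. Every permutation is a product of two permutations of order at most two. Each of these is a product of two balanced involutions: split its transpositions into two halves if there are $|M|$ of them, and otherwise multiply it by a balanced involution supported on its fixed set.

Now take an infinite $\lambda<\kappa$ with $\lambda\ge|j|,|j'|$. On every class larger than $\lambda$, the involution $a_ja_{j'}$ is balanced. So every element of $\Pi_\lambda$ is a product of four conjugates of $a_ja_{j'}$, with conjugators trivial on the other classes. This proves (10).

**Step 3: approximating the family $(a_j)$.** Identify the index set $\kappa$ with a moiety $B$, and fix $b_0\in B$. The union of the moved sets of the $a_j$ is a moiety. Identify it with $B\times J$ so that every $a_j$ acts on $\{j\}\times J$ as the same involution of $J$. Then $(\Delta\pi)a_{b_0}(\Delta\pi)^{-1}=a_{\pi b_0}$ for $\pi\in\operatorname{Sym}B$.

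With $\mathcal D$ from Lemma 4.2, define
$$E=\{(\psi a_{b_0}\psi^{-1},\ \phi b_0):(\phi,\psi)\in\mathcal D,\ \phi\in\Sigma\}\cap(S\times P).$$
This definable set contains every $(a_j,j)$. If $(m,y)\in E$ and $\theta\in\Omega$, then $y$ is $\theta$-equivalent to a unique $y_\theta\in B$, and
$$m\equiv a_{y_\theta}\pmod{N_\theta}.\tag{11}$$

**Step 4: choosing $\theta$.** We claim that some $\theta\in\Omega$ satisfies
$$\varepsilon(m)=\varepsilon(m')\ \Longrightarrow\ y_\theta=y'_\theta\qquad\text{for all }(m,y),(m',y')\in E.\tag{12}$$

Suppose not. For each $\theta$, choose a counterexample, with $y_\theta=j\ne j'=y'_\theta$. Let $O$ be the open neighbourhood of $\theta$ in $\Omega$ on which $y$ and $y'$ keep these values. Put
$$S_O=S\cap\bigcap_{\vartheta\in O}N_\vartheta.$$
This is a normal subgroup of $S$. By (11) it contains $ma_j$ and $m'a_{j'}$. Since $\varepsilon(m)=\varepsilon(m')$, its image contains $\varepsilon(a_ja_{j'})$. By (10), $\varepsilon(S_O)$ contains some $\varepsilon(\Pi_\lambda)$.

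Finitely many such neighbourhoods $O_1,\dots,O_r$ cover $\Omega$. Take the largest of the corresponding cardinals $\lambda$. Since $\Pi_\lambda$ is perfect, taking iterated commutators gives
$$\varepsilon(\Pi_\lambda)\subseteq[\varepsilon(S_{O_1}),\dots,\varepsilon(S_{O_r})]\subseteq\varepsilon(S_{O_1}\cap\dots\cap S_{O_r})=\varepsilon(S\cap N).$$
This contradicts (8) and (9), and proves the claim.

For $\theta$ as in (12), the definable relation
$$\{(\phi,y_\theta):\phi\in G_Y,\ (\phi\psi,y)\in E\text{ for some }\psi\in G_Z\}$$
induces a surjection from a subset of $G/K$ onto $B\subseteq D_\theta$. Compose it with a bijection $B\to D_\theta$, which is definable by Proposition 6.1. ∎

### The test

By Proposition 6.1, a fixed formula defines the stabilizer $H_\theta$ of $x_0\in D_\theta$. A *candidate* is a coset space $D=G/H$, where $H$ is any proper subgroup defined by an instance of this formula. Each $D_\theta$ is a candidate. By Lemma 2.6, every candidate has size at least $\kappa$. We read formulas as relations on candidates by passing to cosets.

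Let $K(D)$ be the set of elements of $G$ that commute, as permutations of $D$, with all of $G$. This is a normal subgroup. It is proper because $G$ is perfect and acts nontrivially.

By Proposition 6.1, there is an absolute constant $n$ such that, for each $\theta$, both $H_\theta$ and some well-ordering of $D_\theta$ are definable from an $n$-tuple. Fix the formula supplied by Proposition 7.1 for this $n$. A *link* from a candidate $D$ to a candidate $D'$ is a relation $\Lambda\subseteq G\times D'$, defined by an instance of that formula, that induces a surjection from a subset of $G/K(D)$ onto $D'$.

**Lemma 7.2.** *Let $\theta\in\Omega$.*

1. *$K(D_\theta)$ contains the centralizer of an $n$-tuple.*
2. *If there is a link from $D_\theta$ to a candidate $D'$, there is a definable injection $D_\theta\to D'$.*

*Proof.* For assertion 1, let $\bar p$ define $H_\theta$ and a well-ordering of $G/H_\theta$. Conjugation by $c\in C_G(\bar p)$ preserves both, so it fixes every coset. Thus $cgc^{-1}H_\theta=gH_\theta$ for all $g$. Applying this to $g'$ and to $gg'$ gives $cgc^{-1}g'H_\theta=gg'H_\theta$. Hence $c\in K(D_\theta)$.

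For assertion 2, let $\Lambda$ be a link. Since $|D'|\ge\kappa$, we can choose $(g_d,e_d)\in\Lambda$ for $d\in D_\theta$, with the $e_d$ distinct. The ternary relation $\{(d,u,g_du):d,u\in D_\theta\}$ is definable by Proposition 6.1. Elements acting identically on $D_\theta$ are congruent modulo $K(D_\theta)$. So $e_d$ is the unique $e$ for which there is $g$ such that $(g,e)\in\Lambda$ and $gu=g_du$ for all $u\in D_\theta$. This defines the injection $d\mapsto e_d$. ∎

Let $\iota$ be the formula supplied by Lemma 7.2(2). Call a candidate $D$ **good** if:

* $K(D)$ contains the centralizer of an $n$-tuple; and
* whenever there is a link from $D$ to a candidate $D'$, some instance of $\iota$ defines an injection $D\to D'$.

All formulas involved have been fixed. So goodness is a first-order property of the parameters of $D$.

**Proof of Theorem A(1).** By Lemma 7.2, each $D_\theta$ is good, so good candidates exist.

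Let $D$ be any good candidate. Proposition 7.1 gives a link from $D$ to some $D_\theta$. By goodness, an instance of $\iota$ injects $D$ into $D_\theta$. Hence $|D|=\kappa$. Pulling back the relations of Proposition 6.1, we see that every ternary relation on $D$ is an instance of one fixed formula $\rho$.

On infinite sets, every second-order sentence can be effectively rewritten to quantify only over elements and ternary relations, by using a pairing function. Let $\chi^*$ say:

> There is a good candidate on which $\chi$ holds, when relation variables range over the instances of $\rho$.

This is a first-order sentence without parameters. On every good candidate, the indicated interpretation is full second-order logic on a set of size $\kappa$. Therefore $G\models\chi^*$ exactly when $\kappa\models\chi$. ∎

## 8. Varieties that are not flexible

We prove Theorem A(2) by counting components, as in the analysis of symmetric groups in [9]. For the trivial variety all the groups are trivial, so assume $\mathbf V$ is nontrivial and not flexible.

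**Components.** Let $C$ be closed for a finite tuple $\bar g$ of automorphisms. Let $g$ be an entry of the tuple or the inverse of one. By (2), for $y\in X\setminus C$, the element $gy$ is a shear term in each $z\in C$. It therefore depends on no such $z$. So $X\setminus C$ is closed too.

It follows that the minimal nonempty closed sets partition $X$ into countable *components*. Let $\mathcal C_n$ be the set of isomorphism types, under bijections of generators, of $n$-tuples having a single component. Then $|\mathcal C_n|\le\mu$.

For $\sigma\in\mathcal C_n$, let $m_{\bar g}(\sigma)$ be the number of components of type $\sigma$. This function determines $\bar g$ up to a bijection of bases. The set on which it is nonzero determines which group words vanish at $\bar g$. For the empty tuple there is one type, whose multiplicity is the rank.

For $\tau\in\mathcal C_{n+1}$, let $c(\tau,\sigma)\le\aleph_0$ count the components of type $\sigma$ obtained by forgetting the last automorphism. Then
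$$m_{\bar g}(\sigma)=\sum_{\tau\in\mathcal C_{n+1}}c(\tau,\sigma)\,m_{\bar g,h}(\tau)\qquad(\sigma\in\mathcal C_n).\tag{13}$$
Conversely, every cardinal-valued solution of (13) is $m_{\bar g,h}$ for some $h$. To see this, assemble components with the prescribed multiplicities, and identify the first $n$ automorphisms with $\bar g$ by a bijection of bases.

**Choosing the ranks.** For linear orders, write $A\approx B$ if the second player wins every Ehrenfeucht–Fraïssé game of finite length in which each move is a sequence of length $\mu$. By induction on the length of the game, this equivalence relation has only a set of classes. It respects ordered sums, since strategies can be played separately on the summands.

There is a proper class of cardinals $\delta$ with $\delta=\aleph_\delta$. So above any given bound, and above $\mu$, there are two of them, $\delta<\delta'$, with $\delta\approx\delta'$. In ordinal arithmetic,
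$$\delta+\delta\approx\delta+\delta'=\delta'.$$
Put $\kappa=\aleph_{\delta+\delta}$ and $\lambda=\aleph_{\delta'}$. There are $\lambda$ cardinals below $\lambda$, but fewer than $\kappa$ below $\kappa$. This difference is expressible in second-order logic.

**The game.** The ordered set of cardinals at most $\kappa$ consists of the cardinals at most $\mu$, followed by an interval of type $\delta+\delta$, followed by a last point. The same description holds for $\lambda$, with an interval of type $\delta'$. Hence the second player wins each game on these two orders by a strategy that copies all cardinals at most $\mu$ and matches $\kappa$ with $\lambda$.

Use such a strategy for $k+1$ rounds to play the ordinary $k$-round game on $\operatorname{Aut}F_\kappa$ and $\operatorname{Aut}F_\lambda$. When the first player extends a tuple of automorphisms, play its new multiplicity function in the game on cardinals. We check that the response satisfies (13). Fix $\sigma$, and consider the multiplicities whose coefficients in (13) are nonzero.

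* If they are all at most $\mu$, so is the sum. All these values are copied, and the equation is preserved.
* Otherwise, (13) says that its left side is their supremum. This is preserved because one round remains. If the corresponding upper bound on the other side were not least, the first player would win by playing a smaller one.

So the response is realized by an automorphism, which the second player chooses. At the end, the two tuples have the same types with nonzero multiplicity, and therefore satisfy the same group equations. Thus $\operatorname{Aut}F_\kappa\equiv\operatorname{Aut}F_\lambda$. This completes the proof of Theorem A. ∎
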